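# A Short Proof of the Coalition-Size Threshold for Aggregating Information and Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two groups of voters choose between two alternatives, and they disagree in each of two unobserved states of the world. Han, Schoenebeck, Tao, and Xia (2025) determined how large a deviating coalition an approximate equilibrium can withstand while still delivering the informed majority decision. Their threshold has up to four segments, one of them non-linear. We give a short, self-contained proof of the full theorem, including non-existence at the threshold itself. The main idea is to ask how many minority voters an equilibrium needs in order to withstand coalitions of a given size. One exchange and one rescaling reduce this requirement to a function of a single variable, and the AM–GM inequality then gives the curve.

## 1 Introduction

A majority vote settles disagreements and pools private information at the same time. When voters share a goal and follow sufficiently accurate signals, the jury theorem of Condorcet [1785] says that a large electorate almost always decides correctly. When their goals conflict, some voters want the pooling to fail, and they may act together to that end.

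**Example 1 (Opposed voters with noisy information).** A town votes on a new road. Of its residents, 54% want more visitors and 46% want fewer, but nobody knows which effect the road will have. Each resident has a private forecast. It is right with probability 0.7 if the road attracts visitors, and with probability 0.8 if the road diverts them. The larger group would like the vote to follow the forecasts, and a coalition from the smaller group would like to spoil it.

Han et al. [2025a] determined exactly when such spoiling can be prevented. In a large town with these parameters, there is an approximate equilibrium that serves the majority precisely when coalitions are limited to a fraction below roughly 13.5% of the voters. Their general answer is a curve $\xi^*(\alpha)$, where $\alpha$ is the fraction of majority voters. Its derivation takes more than thirty lemmas and propositions, which prompts the following question.

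> **Is there one elementary argument behind all segments of the threshold curve?**

### 1.1 Our Contribution

We give such an argument. The theorem is due to Han et al. [2025a], and our contribution is the proof.

**Theorem 1 (informal).** *An undominated approximate equilibrium that reaches the informed majority decision and withstands coalitions of $\xi n$ out of $n$ voters exists if and only if $\xi<\xi^*(\alpha)$.*

The original proof splits the minority into two groups and derives two upper bounds on $\xi$. It then maximizes their minimum over three parameters, using a symmetrization lemma, derivatives along rays, and two separate boundary cases. Further polynomial estimates locate a breakpoint and verify that the optimizer is feasible.

We instead solve the two constraints for the *sizes of the two groups* and add them. The sum, called $\Phi$ below, is the minority mass that an equilibrium requires. This has three benefits.

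- The parameter that describes the split disappears. A second parameter is removed by inspecting $\Phi$, so there are no boundary cases to compare.
- The same formulas, read as equalities, construct the optimal profile. Its group sizes are visibly positive, so feasibility needs no estimates.
- What remains is a linear function divided by a quadratic. Both the non-linear segment and its breakpoint come from minimizing an expression of the form $C_1/w+C_2w$.

The only outside results we use are Chebyshev's inequality and the central limit theorem.

### 1.2 Related Works

Austen-Smith and Banks [1996] showed that following one's signal need not be an equilibrium, and Feddersen and Pesendorfer [1997] studied aggregation by strategic voters with differing preferences. Coalitional deviations were studied in this setting by Schoenebeck and Tao [2021] and by Han et al. [2023]. The latter paper measures success by expected vote margins on the scale $\sqrt n$, and our Lemma 2 adapts that idea. Deng, Tao, and Wang [2024] treated opposed preferences with unrestricted coalitions, and our strategy coordinates are a shift of theirs. The equilibrium notion for bounded coalitions comes from Han et al. [2025b].

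The closest work is Han et al. [2025a], which contains the only earlier proof of Theorem 1 that we know. We retain several of its ideas: the description of undominated strategies, the reduction to minority coalitions, the variance argument at the threshold, the split of the minority, and the extremal profiles. Our two mass constraints are rearrangements of their bounds $\xi_h$ and $\xi_\ell$, and our function $g$ is their $\hat\xi/\Delta$. Everything we need from this list is proved below.

## 2 Preliminaries

There are $n$ agents, who choose between $\mathbf A$ and $\mathbf R$ by majority vote. Ties are settled by any fixed lottery, possibly a deterministic one. The state is $H$ or $L$, with priors $P_H$ and $P_L$. Given the state $W$, each agent independently receives a signal $q\in\{h,\ell\}$ with probability $P_{qW}$. We abbreviate
$$p=P_{hH},\qquad a=P_{\ell H}=1-p,\qquad b=P_{\ell L},\qquad c=P_{hL}=1-b.$$
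All these probabilities are positive, as is implicit in Han et al. [2025a], whose formulas divide by them. Signals are informative:
$$\Delta=p-c=b-a=bp-ac>0.$$
By exchanging $(H,h,\mathbf A)$ with $(L,\ell,\mathbf R)$ if necessary, we assume $p\le b$, or equivalently $c\le a$.

Agent $i$ has a utility function $v_i:\{H,L\}\times\{\mathbf A,\mathbf R\}\to\{0,1,\dots,B\}$. Call $\mathbf A$ *correct* in state $H$ and $\mathbf R$ *correct* in state $L$. In each state, *majority* agents strictly prefer the correct alternative and *minority* agents strictly prefer the other one. The correct alternative is thus the *informed majority decision*. The *fidelity* of a strategy profile is the probability that it wins.

**Strategies.** A strategy is a pair $(t,s)\in[0,1]^2$. The agent votes for $\mathbf A$ with probability $t$ on signal $h$, and for $\mathbf R$ with probability $s$ on signal $\ell$. Agents randomize independently. For example, $(1,1)$ follows the signal and $(1,0)$ always votes for $\mathbf A$. The probabilities of a correct vote in states $H$ and $L$ are
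$$x=pt+a(1-s),\qquad y=bs+c(1-t).$$
Eliminating $s$ or $t$ gives two identities that we use throughout:
$$bx+ay=a+\Delta t,\qquad cx+py=c+\Delta s. \tag{1}$$

**Non-dominated strategies.** A strategy is *weakly dominated* if another strategy gives at least the same ex-ante expected utility against every profile of the other agents, and more against some profile. Otherwise it is *undominated*.

**Lemma 1.** *Every agent has an undominated strategy. For all sufficiently large $n$, a strategy $(t,s)$ is undominated for a majority agent if and only if $\max(t,s)=1$, and for a minority agent if and only if $\min(t,s)=0$.*

The proof is in Appendix A.

**Sequences of environments.** We let $n\to\infty$ with the priors, the signal probabilities, and $B$ fixed. Utilities may vary with $i$ and $n$. The number of majority agents is $\alpha n+O(\sqrt n)$ for a fixed $\alpha\in(\frac12,1)$, which covers every way of rounding $\alpha n$. We write
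$$\delta=\alpha-\tfrac12 .$$

A profile is an *$\varepsilon$-ex-ante Bayesian $k$-strong equilibrium* if no set of at most $k$ agents can change its strategies so that no member loses expected utility and some member gains more than $\varepsilon$.

## 3 The Coalition-Size Threshold in Antagonistic Voting

Deng, Tao, and Wang [2024] showed that coalitions of unrestricted size can be withstood when $\alpha$ exceeds
$$\theta=\frac12+\frac{a}{2b}.$$
The theorem concerns the remaining values of $\alpha$. Call $\xi\ge0$ *attainable* if there is a sequence of profiles $\Sigma_n$ with the following properties.

- **(C1)** For every $n$, all strategies in $\Sigma_n$ are undominated.
- **(C2)** The fidelity of $\Sigma_n$ tends to 1.
- **(C3)** For every $n$, $\Sigma_n$ is an $\varepsilon_n$-ex-ante Bayesian $\xi n$-strong equilibrium, and $\varepsilon_n\to0$.

If $\xi$ is attainable, then so is every smaller non-negative value.

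**Theorem 1 (Han et al. [2025a]).** *Let $\frac12<\alpha\le\theta$, and let $\xi^*(\alpha)$ be given by (2) below. Then $\xi$ is attainable if and only if $\xi<\xi^*(\alpha)$.*

### 3.1 Explicit Form of the Threshold

The four segments, in decreasing order of $\alpha$, are
$$
\xi^*(\alpha)=
\begin{cases}
\Delta/(2b), & \frac1{2b}\le\alpha\le\theta \quad\text{(Segment 1)},\\[2pt]
\Delta\delta/c, & \alpha_{NL}\le\alpha<\frac1{2b} \quad\text{(Segment 2)},\\[2pt]
\xi_{NL}, & \frac1{a+2b}<\alpha<\alpha_{NL} \quad\text{(Segment 3)},\\[2pt]
\Delta\alpha/2, & \alpha\le\frac1{a+2b} \quad\text{(Segment 4)},
\end{cases}
\tag{2}
$$
where
$$
\xi_{NL}=\frac{\Delta}{2\left(\sqrt{a(1-2\alpha b)}+\sqrt{2b(1-\alpha a)}\right)^2},
\qquad
\alpha_{NL}=\frac12+\frac{c}{2\left(a+2bp+2\sqrt{abcp}\right)}.
$$
Since $\alpha>\frac12$, Segment 4 is absent when $a+2b\ge2$.

These are the original formulas in a shorter form. First, $a+2b=1+b+(b-p)$. Second, expanding the square in $\xi_{NL}$ gives the original denominator. Third, rationalizing with $(a+2bp)^2-4abcp=a^2+4b^2p$ gives the original breakpoint
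$$\alpha_{NL}=\frac{2pb^2+p(p+3b)-(3p+b)+2-2c\sqrt{abcp}}{2a^2+8pb^2}.$$

### 3.2 Where the Shape Comes From

Define
$$Q(r)=(c+br)(1+p+ar)=c(1+p)+(a+2bp)r+abr^2,$$
$$g(r)=\frac{\delta+r/2}{Q(r)},\qquad G=\max_{0\le r\le1}g(r).$$
Note that $g(0)<\delta/c$. The proof shows that the whole curve is
$$\xi^*(\alpha)=\Delta\cdot\min\left\{\frac1{2b},\ \max\left\{\frac\delta c,\ G\right\}\right\}.$$
The terms $1/(2b)$ and $\delta/c$ come from a minority that always votes for $\mathbf A$. The term $g(r)$ comes from a minority in which one group plays $(0,r)$ instead. The best $r$ is interior on Segment 3 and equals 1 on Segment 4.

## 4 Proof of the Theorem

We first replace the equilibrium conditions by conditions on expected votes.

**Lemma 2.** *Let $\xi>0$, and let $(\Sigma_n)$ be a sequence of profiles. Set*
$$\mu_n=\min_D\ \min\Big\{\sum_{i\notin D}x_i,\ \sum_{i\notin D}y_i\Big\}-\frac n2,$$
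*where $D$ ranges over sets of at most $\xi n$ minority agents. Then (C2) and (C3) both hold if and only if $\mu_n/\sqrt n\to\infty$.*

The proof is in Appendix B. We next deal with rounding, so that all later calculations are exact.

A *weighted electorate* is a finite set of voters, each with a positive mass and a strategy. Its majority voters have total mass $\alpha$ and satisfy $\max(t_i,s_i)=1$. Its minority voters have total mass $1-\alpha$ and satisfy $\min(t_i,s_i)=0$.

For a set $D$ of voters, let $x(D),y(D),t(D),s(D)$ denote mass-weighted sums over $D$. Denote the corresponding sums over all voters by $\frac12+m_H$, $\frac12+m_L$, $T$, and $S$. Thus $m_H$ and $m_L$ are the expected margins in the two states. Summing (1) gives
$$b\,m_H+a\,m_L=\Delta\left(T-\tfrac12\right),\qquad c\,m_H+p\,m_L=\Delta\left(S-\tfrac12\right). \tag{3}$$

**Lemma 3.** *Let $\xi>0$.*

*(a) If some weighted electorate has $m_H>\xi x_i$ and $m_L>\xi y_i$ for every minority voter $i$, then $\xi$ is attainable.*

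*(b) If $\xi\le1-\alpha$ is attainable, then there are an integer $k$, a number $\xi'\ge\xi$, and a weighted electorate with at least $k$ minority voters, all of equal mass, such that every set $D$ of $k$ minority voters has mass $\xi'$ and satisfies*
$$m_H>x(D),\qquad m_L>y(D).$$

*Proof.* (a) For large $n$, assign the strategies of the weighted electorate to the agents of each type in proportion to the masses, up to rounding. Then $\sum_i x_i=n(\frac12+m_H)+O(\sqrt n)$. Deleting at most $\xi n$ minority agents removes at most $\xi n$ times the largest minority value of $x_i$. The same holds for $y$, so $\mu_n=\Omega(n)$, and Lemmas 1 and 2 apply. For the finitely many remaining $n$, take any undominated profile and $\varepsilon_n=B$.

(b) Take profiles satisfying (C1)–(C3), and let $\nu$ be the number of minority agents. Spread mass $\alpha$ evenly over the majority and mass $1-\alpha$ evenly over the minority. Put $k=\lceil\xi\nu/(1-\alpha)\rceil\le\nu$ and $\xi'=k(1-\alpha)/\nu\ge\xi$. Every mass is $1/n+O(n^{-3/2})$, and $k=\xi n+O(\sqrt n)$. Hence, uniformly in $D$, both $m_H-x(D)$ and $m_L-y(D)$ are at least $\mu_n/n-O(n^{-1/2})$. By Lemmas 1 and 2, any sufficiently large $n$ gives the required electorate. ∎

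### 4.1 Segment 1: $\frac1{2b}\le\alpha\le\theta$

The construction for this segment also supplies the lower bound for Segment 2.

**Proposition 1.** *If $\alpha\ge\frac1{2b}$, every $\xi<\frac\Delta{2b}$ is attainable. If $\alpha<\frac1{2b}$, every $\xi<\frac{\Delta\delta}c$ is attainable.*

*Proof.* Let the minority play $(1,0)$, so that its members have $x_i=1$ and $y_i=0$. Move the common strategy of the majority along the path
$$(1,0)\to(1,1)\to(0,1).$$
Its value of $y$ increases strictly and continuously from $0$ through $b$ to $1$. Stop at $y=\frac1{2\alpha}<1$, where $m_L=0$.

If $\alpha\ge\frac1{2b}$, we stop on the first leg, so $T=1$ and (3) gives $m_H=\frac\Delta{2b}$. Otherwise we stop on the second leg, so $S=\alpha$ and (3) gives $m_H=\frac{\Delta\delta}c$. In both cases, moving slightly further makes $m_L>0$ and keeps $m_H>\xi$. Now apply Lemma 3(a). ∎

**Proposition 2.** *For $\frac12<\alpha\le\theta$, every attainable $\xi$ satisfies $\xi<\frac\Delta{2b}$.*

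*Proof.* Since $\frac\Delta{2b}=1-\theta\le1-\alpha$, monotonicity lets us assume $0<\xi\le1-\alpha$. Take the electorate from Lemma 3(b), call its sets of $k$ minority voters *coalitions*, and put $z=\xi'/\Delta$. By (3), any two coalitions $D,D'$ satisfy
$$\Delta\left(T-\tfrac12\right)>b\,x(D)+a\,y(D'),\qquad \Delta\left(S-\tfrac12\right)>c\,x(D)+p\,y(D'). \tag{4}$$
When $D'=D$, the identities (1) turn this into
$$T-t(D)>\tfrac12+az,\qquad S-s(D)>\tfrac12+cz. \tag{5}$$
The voters outside $D$ have mass $1-\Delta z$, so the first inequality gives $1-\Delta z>\frac12+az$. Thus $bz<\frac12$, and $\xi\le\Delta z<\frac\Delta{2b}$. ∎

Propositions 1 and 2 prove the theorem on Segment 1.

### 4.2 Segments 2, 3, and 4: $\frac12<\alpha<\frac1{2b}$

We show that the threshold in this range is $\Delta\max\{\delta/c,G\}$, and then evaluate it.

#### 4.2.1 The required minority mass

For $z\ge\delta/c$ and $t,s\in(0,1]$, define
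$$\eta_z(t,s)=\frac{z(a+bpt+abs)-\delta}{t},\qquad \gamma_z(t,s)=\frac{z(c+cpt+bps)-\delta}{s}.$$
Both are positive, because $az\ge cz\ge\delta$. As we will see, they are the masses of minority voters playing $(t,0)$ and $(0,s)$ that are needed to withstand coalitions of mass $\Delta z$. Their sum is
$$\Phi_z(t,s)=2bpz+\frac{az-\delta}{t}+\frac{cz-\delta}{s}+z\left(ab\,\frac st+cp\,\frac ts\right). \tag{6}$$
The available minority mass is $1-\alpha=\frac12-\delta$. At $(t,s)=(1,r)$, equation (6) reads $r\,\Phi_z(1,r)=zQ(r)-\delta-\delta r$. Therefore
$$\Phi_z(1,r)-(1-\alpha)=\frac{Q(r)}r\,\big(z-g(r)\big). \tag{7}$$
Both bounds follow from this identity.

#### 4.2.2 Lower bound

**Proposition 3.** *Every $\xi<\Delta\max\{\delta/c,G\}$ is attainable.*

*Proof.* By Proposition 1 we may assume $G>\delta/c$. Put $z=G=g(r)$, where $r>0$ because $g(0)<\delta/c$. By (7), the positive numbers $\eta=\eta_z(1,r)$ and $\gamma=\gamma_z(1,r)$ sum to $1-\alpha$.

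Let the majority play $(1,1)$. Let minority mass $\eta$ play $(1,0)$ and minority mass $\gamma$ play $(0,r)$. Using $a+bp=b+ac$, we get
$$T-\tfrac12=\delta+\eta=z\big(b+a(c+br)\big),\qquad S-\tfrac12=\delta+\gamma r=z\big(c+p(c+br)\big).$$
The system (3) has determinant $\Delta\ne0$, so its solution is
$$m_H=\Delta z,\qquad m_L=\Delta z\,(c+br).$$
Every minority voter has $x_i\le1$ and $y_i\le c+br$. Hence Lemma 3(a) applies to every positive $\xi<\Delta z$. ∎

#### 4.2.3 Upper bound

**Proposition 4.** *Every attainable $\xi$ satisfies $\xi<\Delta\max\{\delta/c,G\}$.*

*Proof.* Let $\xi>0$ be attainable. Proposition 2 gives $\xi<1-\alpha$, so we may use the electorate and the notation from its proof. If $z<\delta/c$, we are done. Suppose that $z\ge\delta/c$.

Let $N_1$ be the set of minority voters with $t_i>0$, and $N_0$ the set of those with $s_i>0$. These sets are disjoint, so their masses $\eta$ and $\gamma$ satisfy $\eta+\gamma\le1-\alpha$.

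Both right-hand sides in (5) are now at least $\alpha$, while the majority contributes at most $\alpha$ to each left-hand side. Hence no coalition contains all of $N_1$ or all of $N_0$. Each of these sets therefore has more than $k$ members.

Let $D$ consist of the $k$ members of $N_1$ with the largest $t_i$, and let $t>0$ be the average of those values. Let $D'$ consist of the $k$ members of $N_0$ with the largest $s_i$, and let $s>0$ be the average of those values. Then
$$T\le\alpha+\eta t,\qquad S\le\alpha+\gamma s,\qquad x(D)=\Delta z\,(a+pt),\qquad y(D')=\Delta z\,(c+bs).$$
Substituting in (4) gives $\eta>\eta_z(t,s)$ and $\gamma>\gamma_z(t,s)$. Adding these,
$$\Phi_z(t,s)<1-\alpha.$$

The coefficients in (6) satisfy $az-\delta\ge cz-\delta\ge0$ and $ab\ge cp$. Consequently, neither of the following steps increases $\Phi_z$.

1. If $s>t$, exchange $s$ and $t$. In each pair of terms, this moves the larger factor to the smaller coefficient.
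2. Now that $s\le t\le1$, divide both arguments by $t$. The two ratios are unchanged, and the two reciprocals do not increase.

Thus $\Phi_z(1,r)<1-\alpha$ for some $r\in(0,1]$. By (7), $z<g(r)\le G$, and so $\xi\le\Delta z<\Delta G$. ∎

#### 4.2.4 Wrapping up the bounds

It remains to check that $\Delta\max\{\delta/c,G\}$ agrees with (2).

*Segment 2.* Recall that $g(0)<\delta/c$. For $r\in(0,1]$, clearing denominators shows that
$$g(r)>\frac\delta c\iff\frac c{2\delta}>\frac{Q(r)-c}{r}=a+2bp+\frac{cp}r+abr.$$
By AM–GM, the last expression has minimum $K=a+2bp+2\sqrt{abcp}$, attained at $r=\sqrt{cp/(ab)}\le1$. Hence
$$G>\frac\delta c\iff\alpha<\frac12+\frac c{2K}=\alpha_{NL}.$$
This proves the formula on Segment 2.

It also orders the breakpoints. We have $K>a+bp>b$, and the value at $r=1$ gives $K\le Q(1)-c=1+b$. Together with $a+b\ge1$, these yield
$$\frac1{a+2b}\le\frac1{1+b}\le\alpha_{NL}<\frac1{2b}.$$

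*Segments 3 and 4.* Let $\alpha<\alpha_{NL}$. The threshold is then $\Delta G$, and $g$ is not maximized at $r=0$. Put
$$w=r+2\delta\in[2\delta,2\alpha],\qquad U=1-2\alpha b>0,\qquad V=2(1-\alpha a)>0.$$
Then
$$\frac1{2g(r)}=\frac{(U+bw)(V+aw)}{w}=aU+bV+\frac{UV}w+abw.$$
On $w>0$, this expression decreases up to $w^*=\sqrt{UV/(ab)}$ and increases afterwards. Its minimum is $(\sqrt{aU}+\sqrt{bV})^2$. Since
$$UV-4\alpha^2ab=2\big(1-\alpha(a+2b)\big),$$
we have $w^*\ge2\alpha$ exactly when $\alpha\le\frac1{a+2b}$. In that case $G=g(1)=\alpha/2$, which is Segment 4.

Otherwise $w^*<2\alpha$. Also $w^*>2\delta$, because $r=0$ is not a maximizer. Hence
$$\Delta G=\frac{\Delta}{2(\sqrt{aU}+\sqrt{bV})^2}=\xi_{NL},$$
which is Segment 3. This completes the proof of Theorem 1. ∎

**Example 2.** In Example 1 we have $p=0.7$, $b=0.8$, and $\alpha=0.54$. This lies on Segment 3, between $\frac1{a+2b}\approx0.526$ and $\alpha_{NL}\approx0.556$. The maximizer is $r\approx0.895$, and $\xi^*\approx0.135$. Proposition 3 splits the minority into groups of mass $\eta\approx0.251$ and $\gamma\approx0.209$.

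## 5 Conclusion and Future Works

Testing an equilibrium against the same coalition in both states gives the bounds behind Segments 1 and 2. Testing it against two different coalitions gives the mass requirement $\Phi_z(t,s)<1-\alpha$, which accounts for Segments 3 and 4.

With more than two signals, the minority has more kinds of undominated strategies. It would be interesting to know whether a similar mass requirement determines the threshold there, and whether two minority groups still suffice.

## Appendix A. Proof of Lemma 1

A best response to opponents who mix uniformly over their four pure strategies is undominated. Indeed, a dominating strategy would do at least as well against every pure profile and better against one, so it would do better against the mixture.

Now fix agent $i$ and the strategies of the others. Let $\pi_W$ be the increase in the probability of a correct outcome in state $W$ when $i$ switches from the wrong vote to the correct one. Put
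$$\rho_W=P_W\,|v_i(W,\mathbf A)-v_i(W,\mathbf R)|\,\pi_W\ge0.$$
Up to a constant, the utility of $i$ is $\rho_Hx+\rho_Ly$ for a majority agent, and the negative of this for a minority agent. Replacing $(t,s)$ by $(1-t,1-s)$ replaces $(x,y)$ by $(1-x,1-y)$, so it suffices to treat a majority agent.

We first exhibit two extreme weight vectors $(\rho_H,\rho_L)$. Choose an alternative $\mathbf C$ that loses a tie with positive probability, and choose a signal $q$. Let $\lfloor n/2\rfloor$ opponents always vote for $\mathbf C$. Let the other $j=\lceil n/2\rceil-1$ opponents vote against $\mathbf C$ exactly when they see $q$.

Agent $i$ matters only if all $j$ of them see $q$, so $\pi_W=\kappa P_{qW}^{\,j}$ with $\kappa>0$ independent of $W$. The ratio $\pi_H/\pi_L$ is $(a/b)^j\to0$ for $q=\ell$, and $(p/c)^j\to\infty$ for $q=h$. Utility gaps lie in $[1,B]$. So for large $n$, uniformly in $i$, we obtain two positive weight vectors, one with $\rho_H/\rho_L<c/p$ and one with $\rho_H/\rho_L>b/a$. Since $c/p<1<b/a$, both $(b,a)$ and $(c,p)$ are combinations of these two vectors with strictly positive coefficients.

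Suppose that $(t',s')$ dominates $(t,s)$. The resulting change in $(x,y)$ is non-zero and has non-negative inner product with both weight vectors. These vectors are linearly independent, so at least one of the products is positive. Hence $bx+ay$ and $cx+py$ both increase strictly. By (1), $t'>t$ and $s'>s$, so $\max(t,s)<1$.

Conversely, suppose that $\max(t,s)<1$. For small $\tau>0$, adding $\tau(a+b,\,c+p)$ to $(t,s)$ gives a valid strategy and increases both $x$ and $y$ by $\tau\Delta$. This never hurts the agent, and it helps against the two profiles above. ∎

## Appendix B. Proof of Lemma 2

**From incentives to error probabilities.** Let $e(\Sigma)$ be one minus the fidelity of $\Sigma$, and put
$$\lambda_i(\Sigma)=\sum_{W}\Pr[\text{the state is }W\text{ and the wrong alternative wins}]\cdot|v_i(W,\mathbf A)-v_i(W,\mathbf R)|.$$
Then $e\le\lambda_i\le Be$. Up to a constant, a majority agent has utility $-\lambda_i$ and a minority agent has utility $\lambda_i$.

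Let $\bar e_n$ be the supremum of $e(\Sigma')$ over profiles obtained from $\Sigma_n$ by changing the strategies of at most $\xi n$ minority agents. We claim that (C2) and (C3) together are equivalent to $\bar e_n\to0$.

If (C2) and (C3) hold, then $\bar e_n\le Be(\Sigma_n)+\varepsilon_n\to0$. Indeed, a minority deviation with a larger error would give each deviator a gain of more than $\varepsilon_n$.

Conversely, suppose that $\bar e_n\to0$. Then (C2) holds because $e(\Sigma_n)\le\bar e_n$. Consider a deviation $\Sigma'$ by at most $\xi n$ agents that hurts none of them. If it involves a majority agent $i$, then
$$e(\Sigma')\le\lambda_i(\Sigma')\le\lambda_i(\Sigma_n)\le B\bar e_n.$$
Otherwise $e(\Sigma')\le\bar e_n$. In both cases nobody gains more than $B^2\bar e_n$, which proves (C3) and the claim.

**Large margins suffice.** After any deviation by at most $\xi n$ minority agents, the number of correct votes in either state has mean at least $n/2+\mu_n$ and variance at most $n/4$. If $\mu_n/\sqrt n\to\infty$, Chebyshev's inequality gives $\bar e_n\le n/(4\mu_n^2)\to0$.

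**Large margins are necessary.** Suppose that $\bar e_n\to0$, and let $D_n$ attain the minimum defining $\mu_n$. Enlarging $D_n$ cannot increase either sum, so we may take it to have the largest allowed size. Then $|D_n|=\Omega(n)$.

Let $X_n$ and $Y_n$ count the correct votes outside $D_n$ in states $H$ and $L$, respectively. The members of $D_n$ can all vote for $\mathbf R$, or all vote for $\mathbf A$. Therefore
$$\Pr[X_n\ge n/2]\to1,\qquad\Pr[Y_n\ge n/2]\to1. \tag{8}$$
By Chebyshev's inequality, both means are at least $n/2-\sqrt n$ for large $n$. Since $x_i+y_i-1=\Delta(t_i+s_i-1)\le t_is_i$, we get
$$\sum_{i\notin D_n}t_is_i\ \ge\ \mathbb EX_n+\mathbb EY_n-(n-|D_n|)\ \ge\ |D_n|-2\sqrt n=\Omega(n).$$
Moreover, $x_i(1-x_i)\ge pt_i\cdot as_i$ and $y_i(1-y_i)\ge bs_i\cdot ct_i$. Thus $X_n$ and $Y_n$ both have variance $\Omega(n)$.

We use the following case of Lyapunov's central limit theorem [Billingsley 1995, Theorem 27.3]. If each $Z_n$ is a finite sum of independent Bernoulli variables and $\operatorname{Var}Z_n\to\infty$, then $(Z_n-\mathbb EZ_n)/\sqrt{\operatorname{Var}Z_n}$ converges in distribution to a standard normal variable.

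If $(\mathbb EX_n-n/2)/\sqrt{\operatorname{Var}X_n}$ were bounded above along a subsequence, then $\Pr[X_n<n/2]$ would eventually stay bounded away from zero along it, contradicting (8). Hence $(\mathbb EX_n-n/2)/\sqrt n\to\infty$. The same holds for $Y_n$, so $\mu_n/\sqrt n\to\infty$. ∎
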